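\documentclass[11pt,amsmath,amssymb,aps,floatfix,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Binv{\mathcal{B}_{\rm inv}}
\def\GeV{\,{\rm GeV}}
\def\Rp{{\rm Re}\,}

\begin{document}

\title{A spectral analysis of $b \to s \ell \ell$ data in heavy and light $Z'$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive limits on the contribution of light $Z'$ bosons to $b \to s \ell \ell$ decays which hold for any number of states, with any widths, chiral couplings and form factors. They follow from the positivity of the K\"all\'en--Lehmann spectral matrix. If the states are lighter than 4.7 GeV and escape detection, a lepton universal shift of size $\delta$ in the Wilson coefficients of $B \to K \ell\ell$ over $1.1 \le q^2 \le 6\GeV^2$ requires $B(B^+ \to K^+ + {\rm invisible}) \ge 2.7 \times 10^{-2}\,\delta^2$. For the favoured value $\delta \approx 1$, this is a thousand times the rate measured by Belle II. We also obtain a limit on the binned rate which needs no assumption on the $q^2$ shape of the new amplitude. For an invisible branching ratio of $10^{-4}$, these states lower $B(B^+ \to K^+ e^+e^-)$ by less than 9\%, whereas the observed deficit is $(35 \pm 8)\%$. For vector-like muon couplings, masses below 4.5 GeV and arbitrary decay modes, we find $B(B^+ \to K^+ X) \ge 7.6 \times 10^{-4}\,\delta^2$. We then apply the method to towers of heavy $Z'$ bosons and to the 25 MeV $Z'$ with a $q^2$ dependent $b-s$ coupling. Masses between 4.7 and about 10 GeV are not covered.
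\end{abstract}

\maketitle

\section{Introduction}

Rare $B$ decays induced by the transition $b \to s \ell^+\ell^-$ are among the most sensitive probes of physics beyond the Standard Model (SM), and several of them disagree with its predictions. The branching ratio of $B^+ \to K^+\mu^+\mu^-$ in the bin $1.1 \le q^2 \le 6\GeV^2$, with $q^2$ the squared dilepton mass, is about $4\sigma$ below the value based on lattice QCD \cite{LHCb:2014,HPQCD:pheno}. The tension in the angular distribution of $B \to K^*\mu^+\mu^-$ also persists \cite{LHCb:2025}. On the other hand, the ratios $R_K$ and $R_{K^*}$ now agree with lepton flavour universality (LFU) \cite{LHCb:RK}. Global fits therefore favour a new physics (NP) Wilson coefficient (WC) $C_9^{\rm NP} \approx -1$ common to electrons and muons \cite{Alguero:2023}, with no significant $q^2$ dependence \cite{Bordone:2024}. Whether hadronic effects can account for this shift is still debated \cite{Altmannshofer:2026,Ciuchini:2026}.

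A $Z'$ boson is the simplest NP candidate, and it need not be heavy. Models with a mass of a few GeV \cite{Sala:2017}, or of a few tens of MeV with a $q^2$ dependent $b-s$ coupling \cite{Datta:2017a,Datta:2017b}, have been proposed. Alok, Chundawat, Gangal and Kumar \cite{Alok:2022} compared TeV scale models with a 25 MeV model in a global fit to the data of early 2022. They found that the two describe the data about equally well.

The closest earlier attempts to exclude a light $Z'$ are refs.~\cite{Darme:2021,Crivellin:2022}. Both treat a single resonance which couples to muons. Darm\'e et al.\ \cite{Darme:2021} took the couplings to be constant or linear in $q^2$. They found masses below 1 GeV to be essentially excluded and masses above 4 GeV to be viable. Crivellin et al.\ \cite{Crivellin:2022} studied a broad $Z'$ which decays invisibly and whose vector and axial-vector contributions to the muon $g-2$ cancel. They showed that future data could exclude it below about 4 GeV, but not above. LFU now calls for a coupling to electrons, which is probed by the BaBar single photon search \cite{BaBar:mono}. However, the published limit assumes a narrow state. These results leave open whether broad states, several interfering states, a continuum or a different form factor could generate the shift.

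In this work we address this question for all line shapes at once. The same spectral matrix determines the WCs, the rate of $B \to K X$ and the production of the new states $X$ from leptons. Its positivity bounds the first by the other two. The difficulty is that the states may lie inside the measured $q^2$ bin, where the propagator is unbounded. We remove it by averaging over $q^2$ with suitable weights. Spectral representations have been used for broad resonances in the muon $g-2$ \cite{Crivellin:KL}, and particular continua have been studied in $b \to s\ell\ell$ decays \cite{Lee:2021,Gupta:2026}. To our knowledge, limits valid for an arbitrary spectrum have not been given before. Our main results are eqs.~\eqref{res1}, \eqref{res2} and \eqref{res3}. They are analytic, and we perform no new fit.

Sec.~\ref{method} sets up the spectral representation and lists the experimental inputs. The limits on light states are derived in sec.~\ref{mi}. Heavy states are discussed in sec.~\ref{heavy} and the 25 MeV model in sec.~\ref{light}. Sec.~\ref{concl} collects the results and their limitations.

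\section{Methodology}
\label{method}

We write the NP effective Hamiltonian as
\beq
\mathcal{H}^{\rm VA} = -\frac{1}{N}\left[ C_9^{\rm NP}{\cal O}_9 + C_{10}^{\rm NP}{\cal O}_{10} + C_9'{\cal O}_9' + C_{10}'{\cal O}_{10}' \right],
\qquad
N = \frac{\sqrt{2}\,\pi}{\alpha_{\rm em} G_F V_{tb}V_{ts}^*}\,.
\eeq
Here ${\cal O}_{9} = (\bar s\gamma^\mu P_L b)(\bar\ell\gamma_\mu\ell)$, ${\cal O}_{10} = (\bar s\gamma^\mu P_L b)(\bar\ell\gamma_\mu\gamma_5\ell)$, and a prime denotes $P_L \to P_R$. We choose the quark phases so that $N>0$. The inputs $1/\alpha_{\rm em} = 132.32$ and $|V_{tb}V_{ts}^*| = 0.04185$ \cite{HPQCD:pheno} give $N = 1.204\times 10^9\GeV^2$.

By a $Z'$ sector we mean any unitary, Lorentz invariant theory of colourless, electrically neutral fields which interacts with the quarks and charged leptons through
\beq
\mathcal{L} = \left( \bar s\gamma^\mu P_L b\, X^L_\mu + \bar s\gamma^\mu P_R b\, X^R_\mu + {\rm h.c.} \right) + \sum_\ell \bar\ell\gamma^\mu\left( X^{V}_{\mu} + \gamma_5 X^{A}_{\mu} \right)\ell\,.
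\label{lag}
\eeq
The $X^i_\mu$ are vector operators of the sector, and $X^{V,A}$ may depend on $\ell$. For a single boson $X^i_\mu = g_i Z'_\mu$. In general the $X^i_\mu$ may contain many bosons, terms such as $\partial^\nu Z'_{\mu\nu}$, and currents of hidden particles. We work to second order in eq.~\eqref{lag} and to all orders in the interactions within the sector.

The K\"all\'en--Lehmann spectral densities \cite{KL} are defined by
\beq
\sum_n (2\pi)^3\delta^4(p-p_n)\,\langle 0|X^{i\dagger}_\mu|n\rangle\langle n|X^j_\nu|0\rangle
= \left(-g_{\mu\nu} + \frac{p_\mu p_\nu}{s}\right)\rho_{ij}(s) + p_\mu p_\nu\,\sigma_{ij}(s)\,,
\eeq
with $s=p^2$. A narrow boson has $\rho_{ij} = g_i^* g_j\,\delta(s-M_{Z'}^2)$. Setting $\mu=\nu=1$ in the rest frame of $p$ shows that $\rho_{ij}$ is a Gram matrix. It is therefore positive semidefinite, and
\beq
|\rho_{ij}(s)|^2 \le \rho_{ii}(s)\,\rho_{jj}(s)\,.
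\label{gram}
\eeq

Only the combination $X^q \equiv X^L + X^R$ contributes to $B \to K$ transitions. The terms in $p_\mu p_\nu$ vanish when contracted with a conserved lepton current. This applies to any vector current and, for $m_e \to 0$, to the axial electron current. The WCs which enter $B \to K\ell\ell$ are then
\beq
\bm\Delta(q^2) \equiv \left( C_9^{\rm NP} + C_9',\; C_{10}^{\rm NP} + C_{10}' \right)
= -N\int ds\,\frac{\left(\rho_{Vq}(s),\,\rho_{Aq}(s)\right)}{s-q^2-i0}\,.
\label{disp}
\eeq
The contribution of the states below a mass $\sqrt{s_0}$ is the part of this integral with $s \le s_0$. Contact terms are counted with the heavy states. As in ref.~\cite{Alok:2022}, we take the couplings, and hence $\rho_{ij}$, to be real.\footnote{For complex couplings, the $CP$ conjugate decay involves $\rho_{ij}^*$, so the $CP$ average of $\Rp\bm\Delta$ involves only $\Rp\rho_{ij}$. The estimates in sec.~\ref{mi} are linear in $\Rp\bm\Delta$, and they then hold for $CP$ averaged quantities.} States inside the measured bin can decay to leptons and so have a non-zero width. We accordingly assume that $\rho_{ij}$ is an $L^p$ function, for some $p>1$, in a neighbourhood of the bin. None of our limits depends on how small the widths are.

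The following observables are used in the analysis.
\begin{itemize}

\item {\it Branching ratio of $B^+ \to K^+ e^+e^-$:} We use the bin $[t_1,t_2] = [1.1,\,6]\GeV^2$. The measured muonic branching ratio is $(1.186 \pm 0.068)\times10^{-7}$ \cite{LHCb:2014} and $R_K = 0.949 \pm 0.047$ \cite{LHCb:RK}. The SM value for electrons is $(1.91 \pm 0.19)\times10^{-7}$ \cite{HPQCD:pheno}. The deficit in the electron mode is thus
\beq
D \equiv 1 - \frac{B(B^+ \to K^+e^+e^-)_{[1.1-6]}}{B(B^+ \to K^+e^+e^-)^{\rm SM}_{[1.1-6]}}\,,
\qquad D^{\rm exp} = 0.35 \pm 0.08\,.
\label{Dexp}
\eeq

\item {\it Branching ratio of $B^+ \to K^+X$:} We fold the two-body rate for a vector boson \cite{Crivellin:2022} with $\rho_{qq}$. The spin-1 states below $s_0$ are produced with the branching ratio
\beq
\mathcal{B} = \int_0^{s_0}\frac{ds}{s}\,\Phi(s)\,\rho_{qq}(s)\,,
\qquad
\Phi(s) = \frac{\tau_B\, f_+^2(s)\left[(s_+-s)(s_--s)\right]^{3/2}}{64\pi m_B^3}\,,
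\label{BKX}
\eeq
where $s_\pm = (m_B \pm m_K)^2$ and $\tau_B = 1.638$ ps. Spin-0 states can only add to the rate. The HPQCD form factor \cite{HPQCD:ff} is
\beq
f_+ = \frac{1.304\left[0.2545 - 0.71\left(z - \tfrac13 z^3\right) + 0.32\left(z^2 + \tfrac23 z^3\right)\right]}{1 - s/(5.416\GeV)^2}\,,
\qquad
z = \frac{\sqrt{s_+-s}-\sqrt{s_+}}{\sqrt{s_+-s}+\sqrt{s_+}}\,,
\eeq
with an error below 4\%. The function $\Phi$ decreases from $\Phi(0) = 1.95\times10^{11}\GeV^2$. Table~\ref{tab:num} lists lower limits $\Phi_{\rm min}$, obtained by reducing $f_+$ by 8\% and rounding down. We go up to $\sqrt{s_0} = 4.7$ GeV, close to the endpoint at 4.79 GeV.

\item {\it Searches for $B^+ \to K^+ + invisible$:} When the states escape detection we write $\mathcal{B} = \Binv$.\footnote{If they include SM neutrinos, $\Binv$ is the rate due to the NP amplitude alone. By the triangle inequality, $\sqrt{\Binv}$ is at most the sum of the square roots of the total and SM branching ratios. The latter is about $5\times10^{-6}$.} Belle II measures $B(B^+ \to K^+\nu\bar\nu) = (2.3 \pm 0.7)\times10^{-5}$ \cite{BelleII:Knunu}. BaBar sets a limit of $3.7\times10^{-5}$ and gives partial rates over the full $q^2$ range \cite{BaBar:Knunu}, and Belle finds no narrow invisible state \cite{Belle:2026}. The inclusive ALEPH limit is $B(b \to s\nu\bar\nu) < 6.4\times10^{-4}$ \cite{ALEPH}. The quoted numbers assume a signal shape. We therefore keep $\Binv$ explicit in our results and use $10^{-4}$ only as a benchmark.

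\item {\it Single photon events:} For $m_e \to 0$, the cross section of $e^+e^- \to \gamma X$ at squared energy $S$ follows from that of a dark photon \cite{Essig:2009}:
\beq
\frac{d\sigma}{d\cos\theta} = \frac{\alpha}{2S}\int ds\left(\rho_{VV}+\rho_{AA}\right)\frac{(1-r)(1+\cos^2\theta) + 4r/(1-r)}{\sin^2\theta}\,,
\qquad r = \frac{s}{S}\,.
\eeq
Vector and axial-vector couplings add here and cannot cancel. The numerator is never smaller than $1+\cos^2\theta$. With $\alpha=1/137$ and $\sqrt S \le 10.58$ GeV, the cross section in $-0.4<\cos\theta<0.6$ is therefore at least $1.56\times10^7\,L_e$ fb, where $L_e$ is defined below.

The tight selection of BaBar covers this angular range. It contains 41 events in $53\,{\rm fb}^{-1}$, and its efficiency is at least 2.4\% for every mass up to 5.5 GeV \cite{BaBar:mono}. We apply this efficiency to the above range only, which can only underestimate the yield. We also allow every observed event to be signal, so that no signal or background shape is needed. The 95\% C.L.\ Poisson limit is 53.2 events, which gives $L_e \le 2.7\times10^{-6}$. Allowing for the 5\% systematic error, we use
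\beq
L_e \equiv \int_0^{s_0} ds\left(\rho_{VV}+\rho_{AA}\right)_{\ell=e} \le 3\times10^{-6}
\label{Le}
\eeq
for invisible states.

\item {\it Anomalous magnetic moment of the muon:} For vector-like muon couplings and any decay mode \cite{Crivellin:KL},
\beq
\Delta a_\mu = \int ds\,\Psi_\mu(s)\,\rho_{VV}(s)\,,
\qquad
\Psi_\mu(s) = \frac{1}{4\pi^2}\int_0^1\frac{x^2(1-x)\,dx}{x^2+(1-x)\,s/m_\mu^2}\,.
\label{amu}
\eeq
The present value $\Delta a_\mu = (38 \pm 63)\times10^{-11}$ \cite{gm2} implies $\Delta a_\mu \le 1.64\times10^{-9}$ at $2\sigma$. When using this limit, we assume that no other NP cancels eq.~\eqref{amu}.
\end{itemize}

\section{Analysis of $b \to s\ell\ell$ data: A model independent approach to light states}
\label{mi}

In this section $\bm\Delta$ denotes the contribution of the states with $s \le s_0$. Let $\bm u = (u_V,u_A)$ be a real unit vector and let $X^u = u_VX^V + u_AX^A$. Let $w(t) \ge 0$ be a weight on $[t_1,t_2]$ with at most a logarithmic singularity. Eq.~\eqref{disp} gives
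\beq
\int_{t_1}^{t_2}dt\;w(t)\,\bm u\cdot\Rp\bm\Delta(t) = -N\int_0^{s_0}ds\,\rho_{uq}(s)\,H_w(s)\,,
\qquad
H_w(s) = {\rm P}\!\!\int_{t_1}^{t_2}\frac{w(t)\,dt}{s-t}\,.
\label{swap}
\eeq
The exchange of the principal value integrals is the Riesz identity for the Hilbert transform of functions in $L^p$ and $L^{p/(p-1)}$ \cite{Titchmarsh}.

Suppose that a leptonic measurement provides $\int_0^{s_0}\Psi\rho_{uu}\,ds \le L$ with $\Psi>0$. By eq.~\eqref{gram},
\beq
|\rho_{uq}H_w| \le \frac{\sqrt s\,|H_w|}{\sqrt{\Phi\Psi}}\,\left(\frac{\Phi\rho_{qq}}{s}\right)^{1/2}\left(\Psi\rho_{uu}\right)^{1/2}.
\eeq
Integrating over $s$ and using the Cauchy--Schwarz inequality, we get
\beq
\left|\int_{t_1}^{t_2}dt\;w\;\bm u\cdot\Rp\bm\Delta\right| \le N\sqrt{\mathcal{B}L}\;\sup_{s \le s_0}\frac{\sqrt s\,|H_w(s)|}{\sqrt{\Phi(s)\Psi(s)}}\,.
\label{master}
\eeq
The right-hand side no longer refers to the spectrum. A positive matrix obeys $\rho_{uu} \le \rho_{VV}+\rho_{AA}$, so eq.~\eqref{Le} allows us to take $\Psi=1$ and $L=3\times10^{-6}$ for every $\bm u$.

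The supremum is easily controlled outside the bin. For $s>t$, both $\sqrt s/(s-t)$ and $s/(s-t)$ decrease with $s$. For $s<t$, $\sqrt s/(t-s)$ increases. Since $w \ge 0$, the functions $\sqrt s\,|H_w|$ and $s\,|H_w|$ both decrease as $s$ moves away from the bin on either side.

\medskip
{\it A shift of one sign across the bin.} We first consider the situation indicated by the fits,
\beq
\bm u\cdot\Rp\bm\Delta(q^2) \le -\delta \qquad {\rm for}\quad t_1 < q^2 < t_2\,,
\label{shift}
\eeq
for some $\bm u$ and $\delta>0$. A constant real shift satisfies this with $\delta = |\bm\Delta|$. Define $k = \sqrt{t_2}-\sqrt{t_1}$, $t_* = \sqrt{t_1t_2}$ and, for complex $s$,
\beq
G(s) = \frac{\arcsin y(s)}{k\sqrt s}\,,
\qquad
y(s) = \frac{k\sqrt s}{s-t_*}\,.
\eeq
This function is even in $\sqrt s$, so it has no branch point at the origin. It is analytic unless $y$ is real with $|y| \ge 1$, that is, unless $\sqrt s - t_*/\sqrt s$ lies in $[-k,k]$. For real $a$, the equation $\zeta - t_*/\zeta = a$ has only real roots. Its positive root runs from $\sqrt{t_1}$ to $\sqrt{t_2}$ as $a$ runs from $-k$ to $k$. Hence $G$ is analytic outside $[t_1,t_2]$, and $G \to 1/s$ at infinity.

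On the cut $y'(t)<0$, so that on its upper side
\beq
G(t+i0) = \frac{\pi\,{\rm sgn}(t-t_*)}{2k\sqrt t} - i\pi w_1(t)\,,
\qquad
w_1(t) = \frac{1}{\pi k\sqrt t}\,{\rm arccosh}\frac{k\sqrt t}{|t-t_*|} \ge 0\,.
\label{w1}
\eeq
The singularity at $t_*$ is only logarithmic. Cauchy's formula then gives $G(s) = \int w_1(t)\,dt/(s-t)$. It follows that $\int w_1\,dt = 1$ and $H_{w_1} = \Rp G$. The real part of the arcsine never exceeds $\pi/2$ in magnitude, so
\beq
\sqrt s\,|H_{w_1}(s)| \le \frac{\pi}{2k} \qquad {\rm for\ all}\ s \ge 0\,.
\eeq
Averaging eq.~\eqref{shift} with $w_1$ and using eq.~\eqref{swap}, we obtain
\beq
\delta \le \frac{\pi N}{2\left(\sqrt{t_2}-\sqrt{t_1}\right)}\int_0^{s_0}\frac{ds}{\sqrt s}\,|\rho_{uq}(s)|\,.
\label{sharp}
\eeq
In the variable $\sqrt s$, this is a case of the one-sided weak-type inequality for the Hilbert transform \cite{Osekowski}. The explicit weight is useful here because it lets us include the variation of $\Phi$ and $\Psi$.

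The constant in eq.~\eqref{sharp} cannot be lowered. To see this, take
\beq
\bm u\cdot\bm\Delta(q^2) = -\delta\left[1-\frac{q^2-t_*}{\sqrt{(q^2-t_1)(q^2-t_2)}}\right],
\qquad
\rho_{uq}(s) = \frac{\delta}{\pi N}\,\frac{s-t_*}{\sqrt{(s-t_1)(t_2-s)}}\,,
\eeq
with $\rho_{uq}$ supported on the bin. The real part of the amplitude equals $-\delta$ there. The density has the sign of $H_{w_1}$ in eq.~\eqref{w1}, so eq.~\eqref{sharp} holds with equality.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline\hline
$\sqrt s$ (GeV) & $f_+$ & $\Phi$ & $\Phi_{\rm min}$ & $\sqrt s\,|H_{w_1}|$ & $s\,|H_{w_1}|$ & $\sqrt s\,|H_{w_2}|$ \\
\hline
$0-3$     & 0.587 & 18.0 & 15  & 1.122 & 2.75 & $0.500\,h(\epsilon)$ \\ \hline
$3-4$     & 1.08  & 12.8 & 10  & 0.509 & 1.53 & 0.593 \\ \hline
$4-4.5$   & 1.81  & 5.6  & 4.5 & 0.308 & 1.23 & 0.326 \\ \hline
$4.5-4.7$ & 2.41  & 1.35 & 1.1 & 0.261 & 1.18 & 0.272 \\
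\hline\hline
\end{tabular}
\caption{Inputs to eq.~\eqref{master}. The central values of $f_+$ and $\Phi$ refer to the upper end of each interval. $\Phi$ and $\Phi_{\rm min}$ are in units of $10^{10}\GeV^2$. The last three columns are upper limits on each interval, with $\sqrt s\,|H_w|$ in ${\rm GeV}^{-1}$. In the last three rows they are evaluated at the lower end.}
\label{tab:num}
\end{table}

We now insert $w_1$ into eq.~\eqref{master} for electrons. In the four intervals of Table~\ref{tab:num}, the ratio $\sqrt s\,|H_{w_1}|/\sqrt\Phi$ is at most $(2.90,\,1.61,\,1.46,\,2.49)\times10^{-6}\GeV^{-2}$. Any invisible $Z'$ sector below 4.7 GeV therefore obeys
\beq
\delta \le 6.05\,\sqrt{\Binv}\,,
\qquad {\rm and\ hence} \qquad
\Binv \ge 2.7\times10^{-2}\,\delta^2\,.
\label{res1}
\eeq

For $\Binv = 10^{-4}$ this gives $\delta < 0.07$. A universal $C_9^{\rm NP} = -1$ needs a branching ratio which is a thousand times the Belle II value and forty times the inclusive ALEPH limit. The dependence of these measurements on the signal shape is unimportant at this level. Table~\ref{tab:scen} shows that each of the five best scenarios of ref.~\cite{Alok:2022}, taken to be lepton universal, needs $\Binv>1\%$. Eq.~\eqref{res1} includes masses above 4 GeV and the cancellation in $g-2$, both of which were left open in refs.~\cite{Darme:2021,Crivellin:2022} for muonic couplings.

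\begin{table}[t]
\centering
\begin{tabular}{|c|c|c||c|c|}
\hline\hline
Scenario & Benchmark & $\delta$ & Minimum $\Binv$ & Minimum $\mathcal{B}$, any decay \\
\hline
$C_9^{\rm NP}$ & $-0.98$ & 0.98 & 2.6\% & $7.3\times10^{-4}$ \\ \hline
$C_9^{\rm NP} = -C_{10}^{\rm NP}$ & $-0.46$ & 0.65 & 1.1\% & -- \\ \hline
$(C_9^{\rm NP},C_{10}^{\rm NP})$ & $(-0.80,\,0.24)$ & 0.84 & 1.9\% & -- \\ \hline
$(C_9^{\rm NP},C_9')$ & $(-1.12,\,0.40)$ & 0.72 & 1.4\% & $3.9\times10^{-4}$ \\ \hline
$(C_9^{\rm NP},C_{10}')$ & $(-1.15,\,-0.26)$ & 1.18 & 3.7\% & -- \\
\hline\hline
\end{tabular}
\caption{Branching ratios of $B^+ \to K^+X$ required by eqs.~\eqref{res1} and \eqref{res3}. The best fit points of ref.~\cite{Alok:2022} were obtained for muons and serve here as lepton universal benchmarks. The scenario $C_9^{\rm NP} = -C_9'$ does not affect $B \to K\ell\ell$ and is not constrained.}
\label{tab:scen}
\end{table}

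\medskip
{\it The binned branching ratio.} A sector with resonances inside the bin could violate eq.~\eqref{shift} and still lower the integrated rate. We therefore bound $D$ itself. The spectrum of $B \to Ke^+e^-$ is proportional to $\Phi\,|\bm c+\bm\Delta|^2$, where the SM amplitude is \cite{HPQCD:pheno}
\beq
\bm c(t) = \left( C_9^{\rm eff} + \frac{2m_b}{m_B+m_K}\frac{f_T}{f_+}\,C_7^{\rm eff},\;\; C_{10}^{\rm SM} \right).
\eeq
In the bin this is close to a constant real vector $\bm c_0 \approx (3.9,\,-4.2)$, and $\Phi$ varies by 3\%. Let $\langle\cdots\rangle$ denote the average over the bin. We set
\beq
\bm A = \sqrt{\Phi/\Phi_0}\;\bm c\,,\qquad \bm A_{\rm NP} = \sqrt{\Phi/\Phi_0}\;\bm\Delta\,,
\eeq
with the constant $\Phi_0$ fixed by $\langle|\bm A|^2\rangle = |\bm c_0|^2$. We assume only that
\beq
|\bm c_0| \ge 5.5\,,\qquad
|\bm A| \le (1+\kappa)|\bm c_0|\,,\qquad
\left|\bm A - \sqrt{\Phi_0/\Phi}\;\bm c_0\right| \le \kappa|\bm c_0|\,,
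\label{flat}
\eeq
with $\kappa = 0.1$. This leaves room for a complex, $q^2$ dependent hadronic term of size about 0.5 in $C_9^{\rm eff}$.

Let $x = (t-t_1)/(t_2-t_1)$ and $0<\epsilon \le 1/2$. We introduce the trapezoid $T = \min\{1,\,x/\epsilon,\,(1-x)/\epsilon\}$ and the real vector $\bm v = T\sqrt{\Phi_0/\Phi}\,\bm c_0$. Expanding $|\bm A - \bm v + \bm A_{\rm NP}|^2 \ge 0$ gives
\beq
|\bm A|^2 - |\bm A+\bm A_{\rm NP}|^2 \le -2T\,\bm c_0\cdot\Rp\bm\Delta + |\bm A-\bm v|^2\,.
\eeq
This step does not assume that $\bm\Delta$ is small. Writing $\bm A - \bm v = (1-T)\bm A + T(\bm A - \sqrt{\Phi_0/\Phi}\,\bm c_0)$, we find from eq.~\eqref{flat} that $|\bm A-\bm v| \le (1-T+\kappa)|\bm c_0|$. Since $\langle 1-T\rangle = \epsilon$ and $\langle(1-T)^2\rangle = 2\epsilon/3$,
\beq
D \le \frac{2}{|\bm c_0|}\left|\int_{t_1}^{t_2}dt\;w_2\;\bm u\cdot\Rp\bm\Delta\right| + \left(\frac23+2\kappa\right)\epsilon + \kappa^2\,,
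\label{Dstep}
\eeq
where $w_2 = T/(t_2-t_1)$ and $\bm u = \bm c_0/|\bm c_0|$.

With $x_s = (s-t_1)/(t_2-t_1)$, an integration by parts yields
\beq
(t_2-t_1)\,H_{w_2}(s) = \frac1\epsilon\int_0^\epsilon\ln|x_s-x|\,dx - \frac1\epsilon\int_{1-\epsilon}^1\ln|x_s-x|\,dx\,.
\eeq
For $0 \le x_s \le 1$, each of the two averages is negative. Each is smallest when $x_s$ is at the centre of its interval, where it equals $-h(\epsilon)$ with $h(\epsilon) = 1+\ln(2/\epsilon)$. Thus $\sqrt s\,|H_{w_2}| \le \sqrt{t_2}\,h(\epsilon)/(t_2-t_1)$ in the bin and, by the monotonicity noted above, everywhere. For $s>t_2$, $T \le 1$ also gives $(t_2-t_1)H_{w_2} \le \ln[(s-t_1)/(s-t_2)]$. These two estimates form the last column of Table~\ref{tab:num}.

As $h(\epsilon)>2.38$, the first row of the table determines the supremum in eq.~\eqref{master}. The first term of eq.~\eqref{Dstep} is then at most $\eta\,h(\epsilon)$, with
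\beq
\eta = \frac{2N}{|\bm c_0|}\,\frac{\sqrt{t_2}}{t_2-t_1}\sqrt{\frac{\Binv L_e}{\Phi_{\rm min}}} \le 0.98\sqrt{\Binv}\,.
\eeq
We choose $\epsilon = (15/13)\sqrt{\Binv}$, which is allowed for $\Binv \le 0.18$. For any invisible $Z'$ sector below 4.7 GeV, this gives
\beq
D \le \sqrt{\Binv}\;\ln\frac{13}{\sqrt{\Binv}} + 0.01\,.
\label{res2}
\eeq

For $\Binv = 10^{-4}$ we get $D \le 0.082$, to be compared with eq.~\eqref{Dexp}. A deficit of 20\%, about that produced by $C_9^{\rm NP} = -1$, needs $\Binv \gtrsim 10^{-3}$. The central value of $D^{\rm exp}$ needs $\Binv \ge 4\times10^{-3}$. The $B$ factories are least sensitive to states above 4 GeV. If all the states lie there, we can let $\epsilon \to 0$ and use the last two rows of Table~\ref{tab:num}. The result is $D \le 2.0\sqrt{\Binv}+0.01$, so that a deficit of 20\% needs $\Binv \ge 0.9\%$.

The logarithm in eq.~\eqref{res2} cannot be removed. Take $\Phi$ and $\bm c$ constant, and place one narrow state, with couplings along $\bm c_0$, at $s = t_2+\eta(t_2-t_1)/4$. Direct integration gives $D \simeq \eta\,[\ln(4/\eta)-1]$ for small $\eta$. This has the same leading term as our limit with $\kappa=0$.

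\medskip
{\it Arbitrary decay modes.} Eq.~\eqref{Le} does not apply if the states decay visibly. For vector-like muon couplings we can instead use eq.~\eqref{master} with $w=w_1$, $\bm u = (\pm1,0)$ and $\Psi = \Psi_\mu$. Eq.~\eqref{amu} shows that $\Psi_\mu$ decreases with $s$ while $s\Psi_\mu$ increases. Hence $\Psi_\mu(s) \ge t_2\Psi_\mu(t_2)/\max(s,t_2)$, where $t_2\Psi_\mu(t_2) = 9.2\times10^{-5}\GeV^2$. Table~\ref{tab:num} then limits the supremum over $\sqrt s \le 4.5$ GeV to $7.41\times10^{-4}\GeV^{-2}$. A shift in the muon mode which satisfies eq.~\eqref{shift} thus obeys
\beq
\delta \le 36.2\,\sqrt{\mathcal{B}}\,,
\qquad {\rm and\ hence} \qquad
B(B^+ \to K^+X) \ge 7.6\times10^{-4}\,\delta^2\,.
\label{res3}
\eeq
Neither LFU nor a particular decay mode is assumed here. For $\delta \approx 1$, the new states must accompany a kaon in $B$ decays almost as often as the $J/\psi$ does.

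\section{Analysis of $b \to s\ell\ell$ data in models with many heavy $Z'$ bosons}
\label{heavy}

We now consider the states above a threshold $\Lambda \gtrsim 10$ GeV, whose quark couplings are constrained by $B_s-\bar B_s$ mixing. The mixing amplitude is not positive in general, so further assumptions are needed. We take $X^L$ to be Hermitian with no spin-0 part, and $X^R = \xi X^L$ with a constant $\xi \le 0$. The best fit points of the four heavy models of ref.~\cite{Alok:2022} are of this type. Summing the single boson result of that work over the spectrum gives
\beq
\frac{\Delta M_s}{\Delta M_s^{\rm SM}} - 1 \approx 5\times10^3\,{\rm TeV}^2\left(1+\xi^2-9\xi\right)r_q^2\,,
\qquad
r_q^2 = \int_{\Lambda^2}^\infty\frac{ds}{s}\,\rho_{LL}\,.
\eeq
We have neglected terms of order $m_b^2/\Lambda^2$ and the logarithmic dependence of the QCD factors on $s$. The numerical limits which follow are approximate to this extent.

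For $\xi \le 0$ the bracket is at least one. The 95\% C.L.\ limit on a single left-handed coupling, $g_L^{bs}/M_{Z'} < 4.5\times10^{-3}\,{\rm TeV}^{-1}$ \cite{Greljo:2024}, therefore applies to $r_q$. Eq.~\eqref{gram} and the Cauchy--Schwarz inequality give
\beq
|C_9^{\rm NP}(q^2)| \le \frac{N\,r_q\,r_\ell}{1-q^2/\Lambda^2}\,,
\qquad
r_\ell^2 = \int_{\Lambda^2}^\infty\frac{ds}{s}\,\rho_{VV}\,.
\label{heavybound}
\eeq
Suppose that the lepton couplings are universal and vector-like, and that $\Lambda$ is well above the LEP-II energy. The four-lepton contact interaction is then proportional to $r_\ell^2$, and $r_\ell < 0.20\,{\rm TeV}^{-1}$ \cite{Greljo:2024}. Hence $|C_9^{\rm NP}| \lesssim 1.1$.

For one boson this combination of constraints is well known \cite{Altmannshofer:2014,Greljo:2024}, and one boson saturates eq.~\eqref{heavybound}. The spectral form shows that towers, broad resonances and continua of the above type cannot do better. Unlike the invisible light states, heavy states can still just reach $C_9^{\rm NP} \approx -1$.

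\section{Analysis of $b \to s\ell\ell$ data in a light $Z'$ model with a form factor}
\label{light}

In the model of refs.~\cite{Datta:2017a,Datta:2017b}, a $Z'$ has a vector coupling $g$ to leptons, and its $b-s$ couplings $g_{bs}$ and $g'_{bs}$ are multiplied by a form factor $F(q^2)$. For $M_{Z'} = 25$ MeV, the fit of ref.~\cite{Alok:2022} selects two scenarios, ZL-V and ZL-VI. Both have $F = q^2/m_B^2$, so that
\beq
C_9^{\rm NP}(q^2) = \frac{N g\,g_{bs}}{m_B^2}\left[1+\frac{M_{Z'}^2}{q^2-M_{Z'}^2}\right].
\label{ZL}
\eeq
The $Z'$ pole supplies less than $10^{-3}$ of this WC in our bin. This explains why ZL-V and the constant $(C_9^{\rm NP},C_9')$ scenario have the same $\Delta\chi^2 = 49.54$ in that fit. Below we use the limit $g \le 6.4\times10^{-4}$ adopted there, which is weaker than the one implied by the present $\Delta a_\mu$.

The pole still induces the two-body decay considered in refs.~\cite{Datta:2017b,Darme:2021}. From eq.~\eqref{BKX},
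\beq
B(B^+ \to K^+Z') = \Phi(M_{Z'}^2)\,(g_{bs}+g'_{bs})^2\,\frac{M_{Z'}^2}{m_B^4}\,.
\eeq
The fitted values of $g\,(g_{bs}+g'_{bs})$ are $1.65\times10^{-8}$ for ZL-V and $2.30\times10^{-8}$ for ZL-VI. With the central form factor, they imply branching ratios of at least $1.0\times10^{-4}$ and $2.0\times10^{-4}$. If the $Z'$ decays to neutrinos, these exceed both the value $4.2\times10^{-6}$ quoted in ref.~\cite{Alok:2022} and the measured rate. This constraint can be avoided by choosing $F \propto q^2-M_{Z'}^2$. The more general question is which states generate the constant term in eq.~\eqref{ZL}.

If these states are invisible and lighter than 4.7 GeV, eqs.~\eqref{res1} and \eqref{res2} apply, whatever the resulting form of $F$. For a coupling to muons alone and masses below 4.5 GeV, eq.~\eqref{res3} applies.

Suppose instead that they lie above $\Lambda \gtrsim 10$ GeV and satisfy the assumptions of sec.~\ref{heavy}. They then also contribute to lepton scattering. At spacelike momentum transfer $Q$, the squared effective coupling is $Q^2\int ds\,\rho_{VV}/(s+Q^2)$. At $Q=\Lambda$ it equals $g^2+\Delta g^2$, with
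\beq
\Delta g^2 = \Lambda^2\int_{\Lambda^2}^\infty ds\,\frac{\rho_{VV}(s)}{s+\Lambda^2}\,.
\eeq
Since $1/s \le 2/(s+\Lambda^2)$ for $s \ge \Lambda^2$, we have $r_\ell^2 \le 2\Delta g^2/\Lambda^2$. For $q^2 \ll \Lambda^2$, eq.~\eqref{heavybound} then becomes
\beq
\frac{\Delta g^2}{g^2} \ge \frac{\Lambda^2\,|C_9^{\rm NP}|^2}{2N^2r_q^2\,g^2} \gtrsim \left(\frac{\Lambda}{4.9\GeV}\right)^2|C_9^{\rm NP}|^2\,.
\label{res4}
\eeq
For $|C_9^{\rm NP}| = 1$, the right-hand side is about 4 at $\Lambda = 10$ GeV and 400 at $\Lambda = 100$ GeV.

This can be compared with a hidden Dirac fermion of mass $\Lambda/2$ and coupling $g_\chi$ to the $Z'$. At one loop it gives $\rho_{VV} \le g^2g_\chi^2/(12\pi^2s)$, so that $\Delta g^2/g^2 \le g_\chi^2\ln 2/(12\pi^2)$. This is below 0.08 even for $g_\chi^2 = 4\pi$. Eq.~\eqref{res4} thus requires the heavy states to couple to leptons more strongly than the $Z'$ does. The model is then a heavy $Z'$ model, in which the 25 MeV boson plays no role in $b \to s\ell\ell$ decays.

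\section{Conclusions}
\label{concl}

We have used the positivity of the spectral matrix to limit the effect of a general $Z'$ sector on $b \to s\ell\ell$ decays. The limits do not depend on the number of states or on their line shapes. We find that
\begin{itemize}
\item invisible states below 4.7 GeV can produce a lepton universal shift $\delta$ across the $[1.1-6]\GeV^2$ bin only if $\Binv \ge 2.7\times10^{-2}\,\delta^2$. This holds for any chiral couplings and excludes them as the origin of a universal $C_9^{\rm NP} \approx -1$.

\item for any $q^2$ dependence of their amplitude, these states lower the $B^+ \to K^+e^+e^-$ branching ratio in this bin by a fraction of at most $\sqrt{\Binv}\,\ln(13/\sqrt{\Binv})+0.01$.

\item for vector-like muon couplings and any decay mode, states below 4.5 GeV require $B(B^+ \to K^+X) \ge 7.6\times10^{-4}\,\delta^2$.

\item heavy states of the type defined in sec.~\ref{heavy} cannot improve on a single heavy $Z'$. They also cannot generate the form factor of the 25 MeV model as a perturbative effect.
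\end{itemize}
Heavy and light $Z'$ models, which fit the $b \to s\ell\ell$ data equally well in ref.~\cite{Alok:2022}, are therefore not on an equal footing once the production of the new states is taken into account.

Several cases are not covered. We have no limit for masses between 4.7 and about 10 GeV, where $B \to KX$ closes and the mixing amplitude is not under control. Visibly decaying states are constrained by eq.~\eqref{res3} but are not excluded by it. Secs.~\ref{heavy} and \ref{light} do not apply if there are cancellations in $B_s$ mixing, or if the form factor arises from loops of heavy coloured particles \cite{Darme:2020}. Finally, eq.~\eqref{res2} concerns electrons, and an additional effect specific to muons is limited separately by $R_K$. A limit on $\Binv$ which assumes no signal shape would turn eq.~\eqref{res2} into a numerical limit with a stated confidence level.

\end{document}
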